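# Rigorous location of first order transitions in classical lattice gas spin models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider nearest-neighbour ferromagnetic lattice gases of planar rotators and Heisenberg spins, for which simulations indicate first order transitions at negative chemical potential $\mu$. Existing proofs give no numerical range of validity. We prove that the transition is of first order at two of the simulated points. For the three-dimensional Heisenberg model at $\mu=-3/2$, both the magnetization and the density jump. For two-dimensional planar rotators we determine the coexistence line, with explicit error bounds, at all temperatures $T\le 2/7$. At $\mu=-3/2$ the transition temperature lies between $0.221$ and $0.226$, which excludes the published estimate $0.279\pm0.001$. At lower temperatures we also prove that the liquid has power-law correlations on the coexistence line itself, while the coexisting gas has exponentially decaying ones.

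## I. Introduction

In a lattice gas (LG) spin model, each site $x\in\mathbb Z^D$ is either empty ($\nu_x=0$) or carries an $n$-component unit vector $u_x$ ($\nu_x=1$). We write $S_x=\nu_xu_x$ and consider the Hamiltonian
$$-\sum_{\langle xy\rangle}S_x\cdot S_y-\mu\sum_x\nu_x ,$$
for planar rotators (PR, $n=2$) and Heisenberg spins (He, $n=3$). The limit $\mu\to\infty$ is the saturated lattice (SL) model.

Put $\beta=1/T$ and $z=e^{\beta\mu}$. The single-site measure $\lambda_z$ is the unit mass at $S=0$ plus $z$ times the uniform probability measure on the sphere. The pressure $p$ is the limit of $\ln Z$ per site, and the density is $\rho=\partial p/\partial\ln z$. Jensen's inequality gives $p\ge\ln(1+z)$.

Chamati and Romano [1] simulated these models and an easy-plane (XY) variant. At $\mu=-3/2$ they reported first order transitions for PR in $D=2,3$ and for He in $D=3$. In $D=2$ they identified the dense phase as a Berezinskii–Kosterlitz–Thouless (BKT) phase.

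The rigorous results known to us are qualitative. Chayes, Shlosman and Zagrebnov [2] proved that density and magnetization jump in $D\ge3$ at sufficiently low temperature. Van Enter, Romano and Zagrebnov [3] obtained a first order transition for $D=2$ and sufficiently small activity; see also [4]. The mean field bounds of Biskup and Chayes [5] require a high dimension or a very strong transition. None of these results is known to cover a simulated point.

A BKT phase is known to exist well inside the dense region [3,6] and under independent quenched dilution [7,8]. These results do not reach the coexistence line. There a large bubble of gas costs only its perimeter, so the vacancies cannot be dominated by independent ones.

Table I compares our results with [1]; $\Theta$ denotes the transition temperature.

**Table I.** First order transitions at $\mu=-3/2$.

| Model | Simulation [1] | Proved here |
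|---|---|---|
| $D=2$, PR | $\Theta=0.279\pm0.001$, $\Delta\rho=0.9917$ | $0.221<\Theta<0.226$, $\Delta\rho>0.993$ |
| $D=3$, He | $\Theta=0.557\pm0.001$, $M=0.804$ | $0.37\le\Theta\le0.625$, $M$ jumps across $(0.35,0.6)$ |
| $D=3$, PR | $\Theta=0.794\pm0.001$ | first order only for $-3<\mu\le-7/4$ |

Section II collects the tools and bounds the pressure of the SL–PR model. Section III states and proves the three theorems. Section IV discusses the simulations and what remains open.

## II. Analytical tools

### A. Correlation inequalities for PR

Ginibre's inequalities [9] state that $\langle FG\rangle\ge\langle F\rangle\langle G\rangle\ge0$ when $F,G$ are power series with nonnegative coefficients in the variables $\nu_x$, $S_x^1$ and $S_x\cdot S_y$. They hold for all nonnegative couplings and fields. We use three consequences.

1. Let $Q(A)$ be the SL partition function of a set of sites $A$, or of a graph. Adding a bond multiplies $Q$ by at least $I_0(\beta)$, the value for an isolated pair.
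2. The difference $\ln Q(A\cup\{x\})-\ln Q(A)$ is an integral of pair correlations over the coupling of $x$, so it increases with $A$. Hence the occupation numbers satisfy the FKG inequality.
3. Boxes with an empty exterior, and boxes with exterior spins equal to $e_1$, converge to translation invariant Gibbs states $\langle\cdot\rangle^0$ and $\langle\cdot\rangle^1$. The convergence is monotone, so their densities are the left and right derivatives of $p$ in $\ln z$.

### B. Reflection positivity

We work on tori of even side $L$ with $N=L^D$ sites.

In $D=2$ the *chessboard estimate* [10] bounds the probability of an intersection of events on distinct plaquettes by the product of their weights. The weight of an event is the $N$-th root of the probability that its reflected copies occur on all plaquettes.

*Gaussian domination* [11] holds for any single-site measure, in particular in a uniform field. If $\sum_xv_x=0$ and $\Delta$ is the graph Laplacian, it states that
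$$\big\langle e^{\sum_xv_x\cdot S_x}\big\rangle\le e^{(v,(-\Delta)^{-1}v)/2\beta}.\tag{1}$$
Expanding to second order bounds the variance of $\sum_x v_x\cdot S_x$ by $(v,(-\Delta)^{-1}v)/\beta$. For $D=n=2$ this gives
$$\langle|S_0-S_{e_1}|^2\rangle\le1/\beta.\tag{2}$$

### C. The pressure of the two-dimensional SL–PR model

Let $j(x)=\sqrt{2\pi x}\,e^{-x}I_0(x)$. This function decreases to $1$ on $[1,\infty)$. Indeed, $w=(\ln\sqrt xI_0)'$ satisfies $w'=1-1/(4x^2)-w^2$ and $w(1)<1$, so $w<1$ for all $x\geq 1$. We need the values
$$j(2)<1.0937,\quad j(3.5)<1.045,\quad j(7)<1.0196,\quad j(8.8)<1.0153 .$$

Let $f$ be the SL pressure, and let $K=2G/\pi=0.583121\ldots$, where $G$ is Catalan's constant. Put
$$f_0=2\beta-\tfrac12\ln(2\pi\beta)-K .$$

**Lemma 1.** For $\beta\ge3.5$,
$$-5e^{-\pi^2\beta}\le f-f_0\le\ln j(2\beta)+\frac{1+2\sqrt{\pi\beta}\,e^{0.422\beta}}{e^{2\beta}-1}.$$
The right side is $O(1/\beta)$. It is below $0.047$ for $\beta\ge3.5$ and below $0.023$ for $\beta\ge4.4$.

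*Proof.* Fix the angle at one site of the torus. The determinant of the reduced Laplacian is the number $\tau$ of spanning trees, and $\tau^{1/N}\to e^{2K}$.

*Lower bound.* Real fields whose gradients all lie in $(-\pi,\pi)$ project injectively onto angle configurations. Since $\cos X\ge1-X^2/2$,
$$Z\ge e^{2\beta N}(2\pi\beta)^{-(N-1)/2}\tau^{-1/2}P,$$
where $P$ is the Gaussian probability of the gradient constraint. Each gradient has variance at most $1/2\beta$. Šidák's inequality [12] therefore gives $P\ge(1-2e^{-\pi^2\beta})^{2N}$.

*Upper bound.* Let $X_e\in(-\pi,\pi]$ be the angle difference along the oriented bond $e$, and let $2\pi q_F$ be the circulation of $X$ around the plaquette $F$. Fix $q$ and the two winding numbers, which take at most $(L+1)^2$ values. Then $X$ lies in a translate $H'$ of the space $H$ of gradients, and the change of variables has Jacobian $\tau^{1/2}$.

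The orthogonal projection onto $H$ has constant diagonal $\chi=(N-1)/2N$. The geometric Brascamp–Lieb inequality [13] gives, for nonnegative functions $\Phi_e$,
$$\int_{H'}\prod_e\Phi_e(X_e)\,dX\le\prod_e\Big(\chi^{-1/2}\int_{\mathbb R}\Phi_e^{1/\chi}\Big)^{\chi}.$$
Let $F,F'$ be the plaquettes to the left and right of $e$, and set $s_e=(\beta/\pi)(\operatorname{sgn}q_F-\operatorname{sgn}q_{F'})$. On $H'$ we have $\sum_e s_eX_e=2\beta\sum_F|q_F|$. We therefore apply the inequality to $\Phi_e(X)=e^{\beta\cos X+s_eX}\mathbf 1_{|X|\le\pi}$ and compensate by the factor $e^{-2\beta\sum|q_F|}$.

Let $E(s)$ be the mean of $e^{sX}$ under the density proportional to $e^{2\beta\cos X}$ on $[-\pi,\pi]$. As $\chi\to1/2$, the bond $e$ contributes
$$\big[2\sqrt2\,\pi I_0(2\beta)E(2s_e)\big]^{1/2}.$$
The function $E$ is even and log-convex, so $E(2s_e)^{1/2}\le E(4\beta/\pi)^{k/4}$, where $k$ is the number of vortices adjacent to $e$. Summing over $q$ gives
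$$f\le\ln\big(\sqrt2I_0(2\beta)\big)-K+\frac{2E(4\beta/\pi)}{e^{2\beta}-1}.$$
The first two terms equal $f_0+\ln j(2\beta)$. Finally, $\cos X-1+2X/\pi\le0.211$ on $[0,\pi]$ and $\int_{-\pi}^{\pi}e^{2\beta(\cos X-1)}dX\ge\sqrt{\pi/\beta}$. Hence $E(4\beta/\pi)\le\frac12+\sqrt{\pi\beta}\,e^{0.422\beta}$. ∎

## III. Results

### A. $D=2$, PR and first order transitions

**Theorem 1.** There is a continuous, strictly increasing function $\mu_t(T)$ on $(0,2/7]$ such that $\rho\le0.157$ for $\mu<\mu_t$ and $\rho\ge0.843$ for $\mu>\mu_t$. It satisfies
$$\mu_t(T)=-2+T\Big[\tfrac12\ln\frac{2\pi}T+K+\delta(T)\Big],\tag{3}$$
with $|\delta|\le0.24$ and $\delta=O(T)$. For $T\le0.227$ we have $-0.027\le\delta\le0.004$, and the density bounds improve to $0.0031$ and $0.9969$.

Consequently, for each $\mu\in(-2,-1.46]$ the density jumps across this gap at exactly one temperature $\Theta\le2/7$. For $\mu=-3/2$ we have $0.221<\Theta<0.226$.

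*Proof.* Put $t=\ln z+f$, so that $p\ge\max(0,t)$.

**Step 1: plaquette weights.** Consider the dual bonds that separate an occupied site from an empty one, oriented with the occupied site on the left. They decompose into oriented simple cycles, which we call contours. At each plaquette it visits, a contour forces one of three events. We bound their weights as $L\to\infty$.

*Straight step.* Two adjacent sites are occupied and the other two are empty. Reflections produce alternately full and empty rows, so the weight is $(zI_0(\beta))^{1/2}e^{-p}$.

*Left turn.* One site is occupied, its two neighbours in the plaquette are empty, and the fourth site is unconstrained. Reflections produce isolated sites, so the weight is $(z(1+z))^{1/4}e^{-p}$.

*Right turn.* One site is empty, its two neighbours are occupied, and the fourth site is unconstrained. After reflection the unconstrained sites form a square lattice with a particle in the middle of each bond. Integrating out these particles leaves the bond weight $I_0(\beta|S+S'|)$.

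Apply the Cauchy–Schwarz inequality to the horizontal and the vertical bonds. This bounds the partition function per cell by the top eigenvalue of the kernel $I_0(\beta|S+S'|)^2$ on $L^2(\lambda_z)$. The top eigenfunction is rotation invariant, so the eigenvalue is that of
$$\begin{pmatrix}1&\sqrt z\,I_0(\beta)^2\\ \sqrt z\,I_0(\beta)^2&z\sum_{k\in\mathbb Z}I_k(\beta)^4\end{pmatrix}.$$
The determinant is nonnegative, so the eigenvalue is at most the trace. The trace is at most $1+zR$ with $R=I_0(\beta)^2I_0(2\beta)$. The weight is therefore at most $(z^2(1+zR))^{1/4}e^{-p}$.

Since $p\ge\max(0,t)$ and $p\ge\ln(1+z)$, the three weights are at most $e^{-|t|/4}$ times
$$(I_0(\beta)e^{-f})^{1/2},\qquad e^{-f/4},\qquad(e^{-2f}+Re^{-3f})^{1/4}.$$
Lemma 1 gives $e^{-f}\le1.7917\sqrt{2\pi\beta}\,e^{-2\beta}$. With the bounds on $j$, the three quantities are strictly less than
$$a=1.37\,e^{-\beta/2},\qquad b=1.157\,(2\pi\beta)^{1/8}e^{-\beta/2},\qquad c=1.465\,e^{-\beta/2}.$$
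For $\beta\ge3.5$ these decrease with $\beta$, and $a<c<b$.

Let $W(\gamma)$ be the product along a contour $\gamma$ of a factor $a$ for each straight step, $b$ for each left turn and $c$ for each right turn. For large $L$, the probability that $\gamma$ has only particles on its left and only vacancies on its right is at most
$$e^{-|t|}W(\gamma).\tag{4}$$

**Step 2: the contour sum.** Let $B$ be the sum of $W$ over contours of either orientation surrounding the origin, and let $r=a+b+c$.

A contour of length $\ell$ has $\ell$ possible starting points and encloses at most $\ell^2/16$ sites. It is determined by its first step and its next $\ell-2$ turns. Contours of length $\ell$ thus contribute at most
$$\tfrac14\ell\,b^2r^{\ell-2}.\tag{5}$$
There are $1$, $4$ and $22$ polygons of length $4$, $6$ and $8$ around the origin. Using (5) for the even lengths $\ell\ge10$, and writing $y=r^2$,
$$B\le(b^4+c^4)(1+4bc+22b^2c^2)+\frac{b^2y^4(5-4y)}{2(1-y)^2}.$$
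Let $\sigma$ be the smaller root of $\sigma(1-\sigma)=B$. It decreases with $\beta$ and is exponentially small as $\beta\to\infty$. Table II gives the values we need.

**Table II.** Upper bounds for the contour parameters.

| $\beta$ | $a$ | $b$ | $c$ | $B$ | $\sigma$ |
|---|---|---|---|---|---|
| 3.5 | 0.23808 | 0.29588 | 0.25459 | 0.132 | 0.157 |
| 4.4 | 0.15181 | 0.19414 | 0.16233 | 0.00305 | 0.0031 |

**Step 3: the density gap.** Contours that wind around the torus have total probability at most $4N\sum_{\ell\ge L}r^{\ell-1}$, which tends to $0$. In their absence, $\nu_x=1$ and $\nu_y=0$ force a counterclockwise contour around $x$ or a clockwise one around $y$. Thus
$$\langle\nu_x(1-\nu_y)\rangle\le Be^{-|t|}+o(1).$$
Where $p$ is differentiable in $t$, the empirical density converges in probability to $\rho$. Averaging over $x$ and $y$ gives $\rho(1-\rho)\le Be^{-|t|}$, and hence
$$\min(\rho,1-\rho)\le\sigma e^{-|t|}.$$
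The density increases from $0$ to $1$ with $t$, so it crosses the gap at a unique point $t_c$. This defines $\mu_t$.

**Step 4: location.** We have $p\to0$ as $t\to-\infty$ and $p-t\to0$ as $t\to\infty$. If $t_c\ge0$, then
$$t_c\le p(t_c)=\int_{-\infty}^{t_c}\rho\,dt\le\sigma(1+t_c).$$
If $t_c\le0$, then in the same way
$$|t_c|\le p(t_c)-t_c=\int_{t_c}^\infty(1-\rho)\,dt\le\sigma(1+|t_c|).$$
Thus $|t_c|\le\sigma/(1-\sigma)$. Since $\delta=t_c-(f-f_0)$, Lemma 1 and Table II give (3) and the bounds on $\delta$.

**Step 5: monotonicity.** The pressure is convex in $(\beta,\ln z)$, so its subdifferential is upper semicontinuous. The conditions $\mu<\mu_t$ and $\mu>\mu_t$ are therefore open, and $\mu_t$ is continuous.

Suppose that $\mu_t$ takes the same value $\mu$ at $\beta_1<\beta_2$. At fixed $\mu$ the pressure is convex in $\beta$, and every limit of torus states gives a subgradient $2\langle S_0\cdot S_{e_1}\rangle+\mu\rho$. Approach $\beta_1$ from the dense side in $\mu$. By (2), the subgradient there is at least $0.843(2+\mu)-1/\beta_1$. Approach $\beta_2$ from the dilute side. The subgradient there is at most $0.157(2+\mu)$.

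Convexity then requires $0.686\,\beta_1(2+\mu)\le1$. But (3) gives $\beta_1(2+\mu)>1.88$, a contradiction. Hence $\mu_t$ is injective. It is increasing in $T$, because it exceeds $-2$ and tends to $-2$ as $T\to0$.

Finally, $|\delta|\le 0.234$ by Step 4, which gives $\mu_t(2/7)>-1.46$. The quantity $\beta(\mu_t+3/2)-\delta$ equals $-0.0056$ at $T=0.221$ and $0.0333$ at $T=0.226$, to four decimals. The bounds on $\delta$ then give $\mu_t(0.221)<-3/2<\mu_t(0.226)$. ∎

### B. $D=2$, PR: the coexisting phases

Write $C_\kappa(x)$ for the two-point function of the SL–PR model at inverse temperature $\kappa$, with free boundary conditions. There is a finite $\beta_{\rm BKT}$ such that $C_\kappa(x)\ge1/(8|x|)$ for all $\kappa\ge\beta_{\rm BKT}$ and $x\ne0$ [14,15].

**Theorem 2.**

(a) If $T\le2/7$ and $\mu\le\mu_t(T)$, then $\langle S_0\cdot S_x\rangle^0$ decays exponentially, uniformly in $\mu$.

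(b) If $T\le1/16$ and $\mu\ge\mu_t(T)$, then
$$\langle S_0\cdot S_x\rangle^1\ge\tfrac12C_\kappa(x),\qquad\kappa=\beta/4-\ln\beta .$$

In particular, suppose $T\le1/16$ and $\kappa\ge\beta_{\rm BKT}$. Then at $\mu=\mu_t(T)$ a paramagnetic gas coexists with a liquid in which $\langle S_0\cdot S_x\rangle^1\ge1/(16|x|)$.

The McBryan–Spencer bound [16], applied at fixed occupation numbers, gives a power-law upper bound as well. This liquid is therefore a BKT phase. The simulations quoted in [1] put $\beta_{\rm BKT}$ near $1.1$, while $\kappa>1.22$ for $\beta\geq16$. The theorem uses only the finiteness of $\beta_{\rm BKT}$.

*Proof.* Call a finite set $U\subset\mathbb Z^2$ *solid* if both $U$ and its complement are connected. Its $\ell(U)$ boundary bonds are then dual to a simple cycle. Let $\partial U$ and $\partial^+U$ be the inner and outer endpoints of these bonds.

Let $Z(U)$ be the LG partition function of $U$ without the boundary bonds. Let $Z^o(U)$ and $Z^e(U)$ be its restrictions to configurations with $\partial U$ occupied and empty, respectively.

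**(a)** Take a box with empty exterior. Given the occupation numbers, $S_0\cdot S_x$ has mean zero unless $0$ and $x$ lie in the same cluster. Filling the holes of that cluster gives a solid set $U$ with $\ell(U)\ge|x|$, with $\partial U$ occupied and with $\partial^+U$ empty.

For a given $U$, this event has probability at most $Z^o(U)/Z(U)$. The ratio is also the probability, on a large torus, that $\partial U$ is occupied given that $\partial^+U$ is empty. Let $\mu<\mu_t$ be a point of differentiability. By (4) and the FKG inequality, the ratio is at most $W(1-\sigma)^{-\ell(U)}$, where $W$ is the weight of the counterclockwise boundary of $U$.

By continuity this bound holds for all $\mu\le\mu_t$. Since $r/(1-\sigma)<0.94$, summing with (5) proves (a).

**(b)** The strategy is to replace every gas bubble by liquid that is disconnected from its surroundings. The removed bonds can then be compared with independent ones.

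**Step 1: bubble weights.** Put $w(U)=Z^e(U)/Z^o(U)$ and $\ell=\ell(U)$. On a large torus, consider two events:

- $F$: $\partial U$ is empty and $\partial^+U$ is occupied;
- $O$: both $\partial U$ and $\partial^+U$ are occupied.

Each boundary bond contributes a factor of at most $e^\beta$, so $w(U)\le e^{\beta\ell}P(F)/P(O)$.

Let $\mu>\mu_t$ be a point of differentiability. Then $P(F)\le b^\ell$ by (4), and $P(O)\ge(1-\sigma)^{2\ell}-o(1)$ by the FKG inequality. By continuity, for all $\mu\ge\mu_t$,
$$w(U)\,I_0(\beta)^{-\ell}\le\varepsilon^\ell,\qquad\varepsilon=3.7\,\beta^{5/8}e^{-\beta/2}.\tag{6}$$
For $\beta\ge16$ we have $8\varepsilon<0.06$ and $8\varepsilon(1+e^{2\kappa})<1$.

**Step 2: resummation.** We use the resummation of Pirogov–Sinai theory [17]. Let $V$ be solid with $\partial V$ occupied, and let $A$ be the union of the occupied clusters that meet $\partial V$. The possible sets $A$ are those with $\partial V\subset A\subset V$ whose components all meet $\partial V$.

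The components $U_i$ of $V\setminus A$ are solid and have $\partial U_i$ empty. They are otherwise unconstrained. Hence
$$Z^o(V)=\sum_Az^{|A|}Q(A)\prod_iw(U_i)Z^o(U_i).$$
Starting from a box $\Lambda$ and iterating inside each $U_i$, we obtain
$$Z^o(\Lambda)=z^{|\Lambda|}\sum_\Gamma Q(\omega_\Gamma)\prod_{U\in\Gamma}w(U).\tag{7}$$
Here $\Gamma$ is the family of holes of all generations. Their boundary bonds are disjoint, with union $\partial\Gamma$. The graph $\omega_\Gamma$ is $\Lambda$ with the bonds $\partial\Gamma$ removed.

The terms of (7) define a probability $\pi(\Gamma)$. Under $\pi$, the set connected to $\partial\Lambda$ in $\omega_\Gamma$ has the same law as $A$ in the lattice gas. Denoting the latter measure by $\langle\cdot\rangle^o_\Lambda$, we get
$$\langle S_0\cdot S_x\rangle^o_\Lambda\ge\mathbb E_\pi\big[\mathbf 1\{0\leftrightarrow\partial\Lambda\}\,\langle u_0\cdot u_x\rangle_{\omega_\Gamma}\big].\tag{8}$$
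The function in brackets increases with the graph.

Deleting a member $U$ from $\Gamma$ gives another admissible family. Indeed, the holes of $U$ become holes of its parent, and the rest of $U$ is attached to the parent's set $A$. By (6) and item 1 of Section II A,
$$\pi(\Gamma)\le\varepsilon^{\ell(U)}\,\pi(\Gamma\setminus\{U\}).\tag{9}$$

**Step 3: domination.** We add independent noise to the contours, an idea we take from Ray and Spinka [18]. Let $\xi$ contain each bond independently with probability $4\varepsilon$, and put $Y=\partial\Gamma\cup\xi$.

Fix a bond $e$ and condition on $Y$ away from $e$. The conditional law of $\Gamma$ is proportional to
$$\pi(\Gamma)\,(4\varepsilon)^{-|\partial\Gamma\setminus\{e\}|}\,\mathbf 1\{\partial\Gamma\setminus\{e\}\subset Y\}.$$
Deleting a member of $\Gamma$ preserves the constraint. By (9), the conditional probability that $e\in\partial\Gamma$ is at most
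$$4\varepsilon\sum_{\ell=4,6,\dots}3^{\ell-1}4^{-\ell}<4\varepsilon .$$
So $e\in Y$ has conditional probability at most $8\varepsilon$. Therefore $\omega_\Gamma$ stochastically dominates bond percolation with parameter $1-8\varepsilon$.

In that percolation, $0\leftrightarrow\partial\Lambda$ has probability at least $1-\sum_{\ell\ge4}\ell(24\varepsilon)^\ell>1/2$. By the Harris inequality, the right side of (8) is at least $\frac12\mathbb E_{1-8\varepsilon}\langle u_0\cdot u_x\rangle_\omega$.

**Step 4: comparison with the SL model.** This is a bond version of the use of Wells' inequality by Dario and Garban [7]. Put $c_e=u_x\cdot u_y$ for $e=xy$, and consider the spin weight
$$\prod_e(1+e^{2\kappa c_e})=\prod_e2\cosh(\kappa c_e)\,e^{\kappa c_e}.$$
The Taylor coefficients of $\cosh$ are nonnegative. By Ginibre's inequality, the two-point function for this weight is at least that of the SL model in $\Lambda$ at coupling $\kappa$.

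Expanding the left side gives a mixture of SL models with coupling $2\kappa\le\beta$ on random graphs. Given all other bonds, each bond is present with probability at most $e^{2\kappa}/(1+e^{2\kappa})\le1-8\varepsilon$. Hence $\mathbb E_{1-8\varepsilon}\langle u_0\cdot u_x\rangle_\omega$ is at least the SL correlation at $\kappa$.

Aligning the spins on $\partial\Lambda$ only increases the left side of (8). Letting $\Lambda\uparrow\mathbb Z^2$ proves (b). ∎

### C. $D=3$ and first order transitions

Add the factor $\exp(\eta\sum_xS^1_x)$ to the Gibbs weight. The spontaneous magnetization $M$ is the right derivative of the pressure at $\eta=0$.

**Theorem 3.** Consider He with $-3<\mu\le-3/2$, or PR with $-3<\mu\le-7/4$. Then $M$ vanishes at high temperature, exceeds $1/2$ at low temperature, and never equals $1/2$. In particular, it is a discontinuous function of $T$.

For He at $\mu=-3/2$ there is a temperature $\Theta\in[0.37,0.625]$ with two translation invariant Gibbs states. One has magnetization at least $0.6$ and density above $0.63$. The other has magnetization at most $0.35$ and density below $0.6$.

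We follow the strategy of [5] and show that values of $M$ with too high a mean field free energy are forbidden. The error term of [5] grows with $\beta$ and is too large for our purpose. The next lemma also accounts for the entropy cost of correlations, and its error is a small constant.

Let $g$ be the kernel of $(-\Delta)^{-1}$ on $\mathbb Z^3$. Its known values [19] include $g_0=g(0)=0.252731\ldots$ and $g_2=g(e_1-e_2)=0.055191\ldots$. Put
$$\gamma=\tfrac12g_0(3g_0+6g_2)<0.13766,\qquad\varphi_2(h)=I_0(h),\qquad\varphi_3(h)=\frac{\sinh h}h .$$

**Lemma 2.** For all $\beta$, $\mu$ and $h\ge0$,
$$p\le3\beta M^2-hM+\ln\big(1+z\varphi_n(h)\big)+n\gamma.\tag{10}$$
There is also a translation invariant Gibbs state with magnetization $M$ and density at most $M^2+ng_0/\beta$.

*Proof.* Choose $\eta>0$ at which the pressure is differentiable, and write $m=\langle S_0\rangle$ on the torus. The spatial average of the spins then differs from $m$ by a quantity that tends to zero in probability. Define
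$$Y_x=\sum_{i=1}^3(S_{x-e_i}-m),\qquad\psi(y)=\ln\langle e^{y\cdot(S_0-m)}\rangle .$$
Apply (1) with $v_x=y(\delta_{x,0}-1/N)$, and its second-order form to the three sites $-e_i$. Uniformly for bounded $y$, this gives
$$\psi(y)\le\frac{g_0|y|^2}{2\beta}+o(1),\qquad\langle|Y_0|^2\rangle\le\frac{n(3g_0+6g_2)}\beta+o(1).$$
Consequently $\langle\psi(\beta Y_0)\rangle\le n\gamma+o(1)$.

Let $P_0$ be the density of the law of $S_0$ with respect to $\lambda_z$. Label the torus by $\{1,\dots,L\}^3$ and set
$$\mathcal Q=\prod_xP_0(S_x)\prod_{x\in\{2,\dots,L\}^3}e^{\beta(S_x-m)\cdot Y_x-\psi(\beta Y_x)}.$$
Integrating in reverse lexicographic order shows that $\mathcal Q$ is a probability density. Positivity of the relative entropy gives
$$\ln Z\le\Big\langle\beta\sum_{\langle xy\rangle}S_x\cdot S_y+\eta\sum_xS_x^1-\ln\mathcal Q\Big\rangle .$$
The nearest-neighbour covariances cancel, because
$$\sum_i\langle S_0\cdot S_{-e_i}\rangle-\langle(S_0-m)\cdot Y_0\rangle=3|m|^2 .$$
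Therefore
$$N^{-1}\ln Z\le3\beta|m|^2+\eta m^1-\langle\ln P_0\rangle+n\gamma+o(1).$$
Jensen's inequality gives $-\langle\ln P_0\rangle\le\ln(1+z\varphi_n(h))-hm^1$. Letting $L\to\infty$ and then $\eta\downarrow0$ proves (10).

A subsequential limit of these states has magnetization $M$. Its density is $\langle|S_0|^2\rangle$, which is at most $M^2+ng_0/\beta$ by (1). ∎

*Proof of Theorem 3.* Put $s=-\beta\mu$. Then $3\beta\le2s$ in both cases, and $3\beta\le12s/7$ for PR.

**High and low temperatures.** At small $\beta$ the Gibbs state is unique, so $M=0$. For large $\beta$, use the variational principle with fully occupied sites and independent spins in a field $6\beta$. It gives
$$p\ge\beta\mu-3\beta+\ln\varphi_n(6\beta)=(3+\mu)\beta-O(\ln\beta).\tag{11}$$
On the other hand, if $M\le1/2$, then (10) with $h=s$ gives
$$p\le\ln\big(1+e^{-s}\varphi_n(s)\big)+n\gamma\le\ln2+n\gamma .\tag{12}$$
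Thus $M>1/2$ for large $\beta$. For He at $\mu=-3/2$ and $\beta\ge2.7$, (11) gives $p>0.57$, whereas (12) would give $p<0.53$. Hence $M>1/2$ for all these $\beta$.

**Forbidden values for He.** For $s\ge0$, the convex function $\ln(1+e^{-s})$ lies above each of the lines
$$l_0=0,\qquad l_1=0.475-0.183s,\qquad l_2=0.286-0.0832s .$$
(Compare with its tangents at $s=1.5$ and $s=2.4$.) Take $h=s+k$ in (10), and use $p\ge\ln(1+e^{-s})$ and $\varphi_3(h)\le e^h/2h$. For every $k>0$ and each line $l$, we find
$$V(M,s):=kM+sM(1-2M)-\ln\Big(1+\frac{e^k}{2(s+k)}\Big)+l(s)\le3\gamma<0.413 .$$
The function $V$ is concave in each variable separately, so its minimum over a rectangle is attained at a corner. Each rectangle in Table III is therefore forbidden.

**Table III.** Forbidden rectangles for He.

| $M$ | $s$ | $k$ | $l$ | Lower bound for $V$ at the corners |
|---|---|---|---|---|
| $[0.5,\,0.75]$ | $[0,\,2.4]$ | 3.5 | $l_1$ | 0.424 |
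| $[0.75,\,1]$ | $[0,\,2.4]$ | 6 | $l_1$ | 0.416 |
| $[0.35,\,0.5]$ | $[2.4,\,4.05]$ | 2 | $l_2$ | 0.428 |
| $[0.5,\,0.6]$ | $[2.4,\,4.05]$ | 3 | $l_0$ | 0.428 |

With the choices of the last row, $V(1/2,s)$ increases with $s$. So $M=1/2$ is forbidden for every $s\ge0$.

Now let $\mu=-3/2$, so that $s\in[2.4,4.05]$ corresponds to $\beta\in[1.6,2.7]$. This interval is the union of the sets $\{M<0.35\}$ and $\{M>0.6\}$. The first contains $1.6$ and the second contains $2.7$, so their closures share a point $1/\Theta$.

Take limits, from each set, of the states of Lemma 2. They are Gibbs states at $\Theta$ with the stated magnetizations. The weakly magnetized one has $\rho\le0.35^2+3g_0/1.6<0.6$. In the other, each particle feels a field of at most $6\beta\le16.2$, so its conditional mean spin has length below $0.94$. Hence $\rho\ge0.6/0.94>0.63$.

**Forbidden value for PR.** Take $h=s+2$ in (10) and use $j(h)\le j(2)$. If $M=1/2$, then for each line $l$,
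$$1+\frac s{14}-\ln\Big(1+\frac{3.225}{\sqrt{s+2}}\Big)+l(s)\le2\gamma<0.276 .$$
The left side is concave in $s$. With $l_1$ it exceeds $0.28$ at $s=0$ and $s=2$. With $l_2$ it exceeds $0.30$ at $s=2$ and $s=3.4$. With $l_0$ it is increasing, and it exceeds $0.37$ at $s=3.4$. So $M=1/2$ is impossible for every $s\ge0$. ∎

## IV. Concluding remarks

We have proved that the transitions simulated in [1] at $\mu=-3/2$ are of first order for PR in two dimensions and for He in three.

In the first case the reported temperature is not the equilibrium one. By Theorem 1 the density is at most $0.157$ throughout $0.226\le T\le2/7$, whereas the simulations found a nearly full lattice up to $T=0.279$. The runs were made in order of increasing temperature, so a superheated liquid is the likely explanation. A different normalization of the angular measure does not account for the discrepancy. With $d\theta$ in place of $d\theta/2\pi$, the density at $T=0.279$ would be at least $0.028$ in every phase, which is incompatible with the reported jump $0.9917$.

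Theorem 2 shows that, at low temperature, the gas condenses directly into a BKT phase. The Fröhlich–Spencer lower bound on $C_\kappa$ [14] has an exponent that tends to zero as $\kappa\to\infty$. The decay exponent of the liquid at coexistence therefore tends to zero with $T$, in contrast with the value $1/4$ at a continuous BKT transition.

Several observations of [1] remain unproved:

- The first order transition of the three-dimensional PR model is established only for $\mu\le-7/4$.
- The XY model is not treated.
- The BKT character of the coexisting liquid is proved only for temperatures well below $\Theta(-3/2)$.
- In three dimensions we do not show that the magnetization vanishes immediately above the transition.
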